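\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\def\As{{\cal A}} \def\Bs{{\cal B}} \def\Cs{{\cal C}} \def\Es{{\cal E}}
\def\Fs{{\cal F}} \def\Gs{{\cal G}} \def\Hs{{\cal H}} \def\Ks{{\cal K}}
\def\Ls{{\cal L}} \def\Ms{{\cal M}} \def\Ns{{\cal N}} \def\Ps{{\cal P}}
\def\Rs{{\cal R}} \def\Ss{{\cal S}}
\def\RR{{\mathbb R}} \def\CC{{\mathbb C}}
\def\hh{{\mathfrak h}} \def\dd{{\mathfrak d}} \def\vv{{\mathfrak v}} \def\cc{{\mathfrak c}}
\def\one{{\bf 1}} \def\ee{{\bf e}} \def\We{{\sf W}} \def\dG{d\Gamma}
\def\Pid{{\Ps_+^{\uparrow}}}
\def\re{{\rm Re}\,} \def\im{{\rm Im}\,} \def\dom{{\rm dom}\,}

\begin{document}

\title{Interacting String-- and Brane--Localized \\ Observables in Any Spacetime Dimension}
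\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
In every spacetime dimension $d\geq3$ we construct a Poincar\'e covariant, causal net of wedge algebras with a unique vacuum and a mass gap. The vacuum is cyclic for the observables in arbitrarily thin string-- or brane--shaped regions, and the particles created by these observables scatter with momentum transfer and particle production. The construction rests on a perturbation theorem for lightlike translations. It takes over the role of modular nuclearity in producing large relative commutants and applies in any dimension.
\end{abstract}

\section{Introduction}

The algebraic approach to the construction of quantum field theories has two steps \cite{Sch,BL}. One first finds a covariant and causal family of algebras $\Rs(W)$ associated with wedge regions. One then shows that the relative commutants $\Rs(W_1)\cap\Rs(W_2)'$ of nested wedges are large. In two dimensions, where $W_1\cap W_2'$ is bounded, Lechner carried out both steps for a class of factorizing scattering matrices, using modular nuclearity \cite{Le}. In $d\geq3$ dimensions the region $W_1\cap W_2'$ is a thickened string or brane, and modular nuclearity is ruled out by the translations along it. Buchholz and Summers \cite{BS} showed by computation that the relative commutants can nevertheless be large. Their example is a quasifree scalar Fermi field, whose wedge algebras are not causal and whose brane algebras generate only the even part of the Hilbert space. They asked for a less restrictive substitute for modular nuclearity; the same problem is raised at the end of \cite{Le}.

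Interacting causal wedge nets in higher dimensions were subsequently obtained by deformations \cite{GL,BLS,Le2}, and some of them are asymptotically complete \cite{DD}. For the deformed free fields, however, scattering amounts to multiplication by a momentum dependent phase, so no momentum is transferred and no particles are produced. The second step has remained open as well. We know of no published Poincar\'e covariant model in $d\geq4$ in which the brane algebras have the vacuum as a cyclic vector and describe interacting particles.

In this paper we carry out both steps, for all $d\geq3$, in a model with genuine collisions. The resulting net has positive energy, a unique vacuum and a mass gap. It satisfies wedge duality, and its modular groups and conjugations act geometrically. The vacuum is cyclic for every brane algebra, however thin. The amplitudes for non--forward elastic scattering and for particle production are computed to leading order in the coupling and do not vanish. The precise statement is Theorem \ref{main}. Its main interest lies in $d\geq4$, where no interacting local theory has been constructed. We do not obtain observables in bounded regions, and, as in \cite{GL,BLS}, the scattering matrix refers to a choice of wedge.

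Our starting point is the idea of keeping the algebra of a free field on a null plane and changing only the translations which lead off that plane \cite{LKS,Sch2,BT}. The relative commutants are then large from the outset, and the difficulty is to prove that the new translations are causal. Davidson \cite{Da} gave criteria for this which presuppose local solutions of the Heisenberg equation, and conjectured that an infinitesimal condition might suffice. We prove such a criterion for form perturbations, using the theory of noncommutative Dirichlet forms \cite{GoLi,Ci}. The interaction to which we apply it is smeared along the edge of the wedge. This removes the ultraviolet problem, but leaves only the symmetries of that wedge. The full Poincar\'e group is recovered by representation theory. For this purpose the joint spectrum of the translations must be controlled at all energies, which we achieve by surrounding the mass of the particle with a continuum of masses.

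The model is defined in Section 2, and causality is established in Section 3. Sections 4 and 5 determine the single particle states and the rest of the spectrum. The Poincar\'e covariant net is constructed in Section 6 and its collision states in Section 7. The last section discusses the scope of the result.

\section{The model}

We write $x=(x_0,x_1,x_\perp)\in\RR^d$, $x^\pm=(x_0\pm x_1)/2$ and $q_\pm=q_0\mp q_1$, so that
$qx=q_+x^++q_-x^--q_\perp x_\perp$ and $q^2=q_+q_--q_\perp^2$. The right wedge is $W_R=\{x:x^+>0>x^-\}$. Its boosts are $\Lambda(t):x^\pm\mapsto e^{\pm t}x^\pm$, and $\theta:x^\pm\mapsto-x^\pm$ is the reflection about its edge. As in \cite{BS}, $\Ps_0\subset\Pid$ is the group generated by the translations, these boosts and the rotations of $x_\perp$. Inequalities between forms and operators refer to diagonal matrix elements, and $C$ denotes constants which may change from line to line.

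The particle will have mass $1$. Fix a Schwartz function $\sigma\geq0$ which is positive exactly on $(\frac12,\infty)\setminus\{1\}$ and vanishes to infinite order at $1$. Put
$$
d\mu(s)=\big(\delta(s-1)+\sigma(s)\big)\,ds\,,\qquad
\hh=L^2(\RR_+\times\RR^{d-2},dp\,dk)\otimes L^2(\mu)\,.
$$
We denote by $\one,\ee\in L^2(\mu)$ the constant function $1$ and the characteristic function of $\{1\}$. With $\epsilon=(s+k^2)/p$ and $(q_+,q_-,q_\perp)=(p,\epsilon,k)$, the space $\hh$ is the one--particle space of a generalized free scalar field. Let $\Fs$ be its Bose Fock space, with vacuum $\Omega$, number operator $N$ and Poincar\'e representation $U_0$. The generators of the translations are
$$P_+=\dG(p)\,,\qquad P_-^0=\dG(\epsilon)\,,\qquad P_\perp=\dG(k)\,.$$
Let $Q$ be the form domain of $P_-^0$, with its graph norm, and let $\dd=\dom(p+\epsilon)^{1/2}$. The exponential vectors $\Es(f)$, $f\in\dd$, normalized by $\langle\Es(g),\Es(f)\rangle=e^{\langle g,f\rangle}$, are total in $Q$. The Weyl operators are $\We(h)=e^{\phi(h)}$, where $\phi(h)=a^*(h)-a(h)$. For $h\in\dd$, the group $t\mapsto\We(th)$ acts strongly continuously on $Q$.

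Let $\rho(k)>0$ be a radial Gaussian with $(2\pi)^{2-d}\mu(\RR)\int\rho^2dk=1$, and set
\begin{equation}\label{wave}
f^\sharp(x)=(2\pi)^{1-d/2}\int\frac{dp\,dk\,d\mu(s)}{\sqrt{4\pi p}}\;\rho(k)\,e^{-iqx}f(p,k,s)\,.
\end{equation}
For $f\in\dd$, the restriction of $f^\sharp$ to the null plane $x^-=0$ is bounded, continuous and square integrable. If $G$ is an even entire function, real on $\RR$, with $G(0)=0$, the integral of the corresponding normal ordered function of the field over the null plane is the hermitian form
\begin{equation}\label{form}
v_G(\Es(g),\Es(f))=e^{\langle g,f\rangle}\int_{x^-=0}dx^+dx_\perp\;G\big(\overline{g^\sharp}+f^\sharp\big)\,.
\end{equation}
For $G(y)=y^2$ this is the form of $D_1$, where for bounded real functions $b(k)$
$$D_b\doteq\dG\big(p^{-1}b(k)\rho(k)^2\,|\one\rangle\langle\one|\big)\,.$$

We must compare such forms with $P_-^0$. The basic estimate concerns a single chiral field. We derive it from the positivity of the energy in the two--dimensional massive sine--Gordon theory, by a short distance limit.

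\begin{lemma}\label{chiral}
For $f\in\dom(p+p^{-1})^{1/2}\subset L^2(\RR_+)$ let $\check f(x)=\int_0^\infty(4\pi p)^{-1/2}e^{-ipx}f(p)\,dp$. The form
$$v(\Es(g),\Es(f))=e^{\langle g,f\rangle}\int dx\,\big(1-\cos(\overline{\check g}+\check f)\big)$$
satisfies $|v|\leq C\,\dG(p^{-1})$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Gaussian field on $\RR^2=\CC$ with covariance $S=(1-\Delta)^{-1}$. Perturb its measure by the integrable factor $\exp(2\zeta\int_B:\!\cos\varphi\!:)$, where $\zeta$ is real and $B$ is a disc about $0$ \cite{Fr}. Let $\psi_n$ be the Ursell functions of the gas of charges $c_i=\pm1$ with pair potential $c_ic_jS(z_i-z_j)$; in particular $\psi_1=1$. We use the convergence of the Mayer series of this Yukawa gas, which holds for all inverse temperatures below $4\pi$ \cite{Be,BK}: there is a constant $K$ with
$\sum_{c}\int|\psi_n|\,dz_2\cdots dz_n\leq n!\,K^n$.
Let $e|\zeta|K<1$. Shifting $\varphi$ by $Sj$ and letting $B\uparrow\CC$, one obtains for complex test functions $j$ with $\|Sj\|_\infty<1$
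$$
\langle:\!e^{\varphi(j)}\!:\rangle=e^{I(Sj)}\,,\qquad
I(w)=\sum_{n\geq1}\frac{\zeta^n}{n!}\sum_c\int\psi_n\,\big(e^{i\sum c_iw(z_i)}-1\big)\,dz_1\cdots dz_n\,.
$$
For $\|w\|_\infty\leq1$ one has $|I(w)|\leq C\|w\|_1$, and the functional derivative $I'(w;z)$ is uniformly bounded.

The limiting Schwinger functions are symmetric, Euclidean invariant, reflection positive and bounded by $n!\,C^n$ times a product of Schwartz norms. By \cite{OS} they define a Poincar\'e covariant theory of positive energy. Take $\im z$ as Euclidean time and put $j^*(z)=\overline{j(\bar z)}$. One of the two positive lightlike generators acts on test functions in the upper half plane as $-2i\bar\partial$. Hence, for small $j,j'$ with compact support in the open upper half plane, the kernel
$$
k(j',j)=\frac{d}{dt}\Big|_{t=0}\exp\Big(\int j'^*Sj_t+I(Sj'^*+Sj_t)\Big)\,,\qquad j_t=j-2it\,\bar\partial j\,,
$$
is positive definite.

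Choose $j=-4\partial h_\ell$, where $h_\ell(z)=\ell^{-1}h(z/\ell)$ and $h$ is a small test function in the upper half plane, and obtain $j'$ from $h'$ in the same way. Put $u_\ell=Sj$, $u'_\ell=Sj'^*$ and $w_\ell=u_\ell+u'_\ell$. Since $\bar\partial u_\ell=h_\ell-Sh_\ell$ and $\int j'^*h_\ell=0$,
\begin{equation}\label{kernel}
k(j',j)=2i\,e^{4\int h_\ell\,\partial u'_\ell+I(w_\ell)}\int\Big(\big(u'_\ell-I'(w_\ell;\cdot)\big)h_\ell+I'(w_\ell;\cdot)\,Sh_\ell\Big)\,.
\end{equation}
We have $|4\partial S(z)|\leq1/\pi|z|$ and $-4\partial S(z)\sim1/\pi z$ at the origin. So the required smallness of $h$ does not depend on $\ell$, and as $\ell\to0$
$$u_\ell(\ell z)\to u(z)=\frac1\pi\int\frac{h(z')}{z-z'}\,d^2z'\,,\qquad u'_\ell(\ell z)\to u'(z)\,,$$
locally uniformly with derivatives. Here $\bar\partial u=h$, and $u'$ is holomorphic in the upper half plane. Moreover $\|w_\ell\|_1=O(\ell)$, and $w_\ell(z)\to0$ for $z\neq0$. Translation invariance of $\psi_n$ and dominated convergence give
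$$I'(w_\ell;\ell z)\to-2\zeta'\sin(u+u')(z)\,,\qquad I'(w_\ell;z)\to0\quad(z\neq0)\,,$$
where $\zeta'=\sum_n\frac{\zeta^n}{(n-1)!}\sum_{c_2,\dots,c_n}\int\psi_n\,dz_2\cdots dz_n=\zeta+O(\zeta^2)$. Since $\ell^{-1}Sh_\ell$ converges in $L^1$, the last term in (\ref{kernel}) is $o(\ell)$.

On the real axis $u=\check f$ and $u'=\overline{\check g}$, where $f(p)=\frac i\pi\sqrt{4\pi p}\int h(z)e^{ipz}d^2z$ and $g$ is obtained likewise from $h'$. Stokes' theorem for the upper half plane gives $4\int h\,\partial u'=\langle g,f\rangle$ and
\begin{align*}
\lim_{\ell\to0}\ell^{-1}k(j',j)&=2i\,e^{\langle g,f\rangle}\int_{\im z>0}\bar\partial\big[uu'+2\zeta'(1-\cos(u+u'))\big]\\
&=e^{\langle g,f\rangle}\int_\RR\big[\,\overline{\check g}\check f+2\zeta'(1-\cos(\overline{\check g}+\check f))\big]\,.
\end{align*}
Thus $\frac12\dG(p^{-1})+2\zeta'v\geq0$ on the span of these exponential vectors, for small $\zeta'$ of either sign. The restriction to small $h$ is removed by analyticity of $t\mapsto\Es(tf)$. The functions $f$ so obtained are dense in $\dom(p+p^{-1})^{1/2}$, and the assertion follows by continuity.
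\end{proof}

As interaction we choose
$$F(y)=\frac{\sin y}{y}-1+\frac{y^2}{6}=\frac{y^4}{5!}-\frac{y^6}{7!}+\cdots\,.$$
We shall also need the isometries $T_t:\Fs\to\Fs\otimes\Fs$, $0\leq t\leq1$, given by $T_t\,\Es(f)=\Es(tf)\otimes\Es(\sqrt{1-t^2}f)$. They satisfy
\begin{equation}\label{split}
T_t^*(v_G\otimes1)T_t=v_{G(t\,\cdot)}\,,\qquad T_t^*(\dG(A)\otimes1)T_t=t^2\dG(A)\,.
\end{equation}

\begin{lemma}\label{bounds}
One has $|v_F|\leq CD_1$ and $|v_F-v_{F(t\,\cdot)}|\leq C(1-t^2)D_1$ for $\frac12\leq t\leq1$.
\end{lemma}

\begin{proof}
At fixed $x_\perp$, the integrand of (\ref{form}) involves only the chiral field belonging to the unit vector $(2\pi)^{1-d/2}\rho(k)e^{-ikx_\perp}\one$ of $L^2(dk)\otimes L^2(\mu)$. Applying Lemma \ref{chiral} in this tensor factor of $\Fs$ and integrating over $x_\perp$, we get $|v_G|\leq CD_1$ for $G(y)=\cos y-1+y^2/2$. By (\ref{split}), the same bound holds for $G(\beta\,\cdot)$, $0\leq\beta\leq1$. Now use $F(ty)=t^{-1}\int_0^tG(\beta y)\,d\beta$.
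\end{proof}

Put $R=\dG((s-\frac12)/p)\leq P^0_-$. Since $\int(s-\frac12)^{-1}d\mu<\infty$, one has $D_1\leq CR$. Let $\lambda$ be real, let $b$ be a real radial function with $\|b\|_\infty\leq|\lambda|$, and set $V=\lambda v_F+D_b$. The mass counterterm $b$ will be fixed in Section 4. Throughout, $|\lambda|$ is so small that
\begin{equation}\label{small}
|V|\leq\tfrac12R\,,\qquad|V-T_t^*(V\otimes1)T_t|\leq\tfrac12(1-t^2)R\quad(\tfrac12\leq t\leq1)\,.
\end{equation}
The dynamics is defined by the form sum
\begin{equation}\label{ham}
P_-\doteq P_-^0+V\ \geq\ \tfrac12R+\dG\big((k^2+\tfrac12)/p\big)\,,
\end{equation}
which has form domain $Q$. The form $V$ is invariant under the translations in the null plane and under $O(d-2)$, and it scales under boosts like $P_-^0$. So, replacing $P_-^0$ by $P_-$ and keeping the other generators, we obtain a continuous unitary representation $U$ of $\Ps_0$. The Cauchy--Schwarz inequality and (\ref{ham}) give
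\begin{equation}\label{gap}
P^2=P_+P_--P_\perp^2\geq\tfrac12P_+R+\tfrac12N^2\,,\qquad N\leq P_++P_-\,.
\end{equation}
Thus $\Omega$ is invariant, and the spectrum of the translations on $\Omega^\perp$ lies in
$$\Sigma=\{q:q_0>0,\ q^2\geq\tfrac12\}\,.$$
The field equation takes the following form.

\begin{lemma}\label{eom}
Let $h\in\dom(p+\epsilon)$. Then $V_h(\eta,\xi)=\frac{d}{dt}\big|_{0}V(\We(th)\eta,\We(th)\xi)$ exists and is a bounded form on $Q$, and the same holds for $v_F$ and $D_b$ separately. For $\eta,\xi$ of bounded energy,
$$\langle P_-\eta,\phi(h)\xi\rangle+\langle\phi(h)\eta,P_-\xi\rangle=\langle\eta,(a^*(\epsilon h)+a(\epsilon h))\xi\rangle+V_h(\eta,\xi)\,.$$
If $\int h\,d\mu=0$, then $V_h=0$.
\end{lemma}

\begin{proof}
Conjugation with $\We(th)$ adds $2t\,\re h^\sharp$ to the argument of $G$ in (\ref{form}). For $\eta,\xi$ in the span of the exponential vectors, $t\mapsto v_F(\We(th)\eta,\We(th)\xi)$ therefore extends to an entire function of exponential type at most $2\|h^\sharp\|_\infty$. On $\RR$ it is bounded by $C(1+t^2)\|\eta\|_Q\|\xi\|_Q$. By the Phragm\'en--Lindel\"of theorem it is bounded by $C\|\eta\|_Q\|\xi\|_Q$ on the unit disc, so it is analytic with values in the bounded forms on $Q$. For $D_b$ and $P_-^0$ the dependence on $t$ is an explicit quadratic polynomial. With $\eta_t=\We(th)^*\eta$, one has in the sense of forms
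$$\langle P_-\eta,\We(th)\xi\rangle-\langle\eta_t,P_-\xi\rangle=\langle\eta_t,(\We(th)^*P_-\We(th)-P_-)\xi\rangle\,.$$
Divide by $t$ and let $t\to0$. If $\int h\,d\mu=0$, then $\We(th)$ leaves $V$ invariant.
\end{proof}

\section{Modular structure and causality}

We first work in a general setting. Let $\Ns$ be a von Neumann algebra with cyclic and separating unit vector $\Omega$ and modular objects $\Delta,J$. Call a positive self--adjoint operator $D$ {\em causal for} $\Ns$ if $D\Omega=0$ and $\alpha_a={\rm Ad}\,e^{iaD}$ maps $\Ns$ into itself for $a\geq0$. By Borchers' theorem \cite{Bo}, one then has
\begin{equation}\label{borchers}
\Delta^{it}D\Delta^{-it}=e^{-2\pi t}D\,,\qquad JDJ=D\,.
\end{equation}
Fix such a $D$, with form domain $Q$. Let $\Bs\subset\Ns$ and $\widehat\Bs\subset\Ns'$ be weakly dense unital $*$--algebras which leave $Q$ invariant and satisfy $\alpha_a(\Bs)\subset\Bs$ and $\alpha_{-a}(\widehat\Bs)\subset\widehat\Bs$ for $a\geq0$. A bounded form $v$ on $Q$ is called {\em local} if its double commutators with these algebras vanish:
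\begin{equation}\label{local}
v(\eta,B\widehat B\xi)-v(B^*\eta,\widehat B\xi)-v(\widehat B^*\eta,B\xi)+v(B^*\widehat B^*\eta,\xi)=0
\end{equation}
for $B\in\Bs$, $\widehat B\in\widehat\Bs$ and $\eta,\xi\in Q$.

We want to insert projections into this relation. As they need not preserve $Q$, we fix $\gamma\in C_c^\infty(0,\infty)$, real with integral $1$, and put $X_\delta=\int\gamma(a)\,\alpha_{\delta a}(X)\,da$ for $X\in\Ns$, $\delta>0$. For $X\in\Ns'$ we use $\alpha_{-\delta a}$ instead.

\begin{lemma}\label{mollify}
$X_\delta$ is bounded on $Q$, with norm at most $C_\delta\|X\|$. If $\xi\in Q$ and $X\xi=0$, then $X_\delta\xi\to0$ in $Q$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $K=1+\delta D$. Then $[K,X_\delta]=\pm i\dot X_\delta$, where $\dot X_\delta$ is defined with $\gamma'$ in place of $\gamma$. Hence $KX_\delta K^{-1}$ and, by interpolation, $K^{1/2}X_\delta K^{-1/2}$ are bounded by $C\|X\|$, uniformly in $\delta$. Write $\xi=\xi_1+\xi_2$, where $\xi_1$ is the spectral component with $\delta D\leq1$. By dominated convergence,
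$$\|K^{1/2}\xi_2\|\,,\qquad\|\delta D\xi_1\|\,,\qquad\sup_{a\in{\rm supp}\,\gamma}\|(e^{\pm i\delta aD}-1)\xi\|$$
are all $o(\delta^{1/2})$. Since $X\xi=0$, so are the norms of $X_\delta\xi_1$, $\dot X_\delta\xi_1$ and
$KX_\delta\xi_1=X_\delta\xi_1+X_\delta\,\delta D\xi_1\pm i\dot X_\delta\xi_1$. Thus $\|K^{1/2}X_\delta\xi\|=o(\delta^{1/2})$.
\end{proof}

\begin{lemma}\label{supports}
Let $v$ be local, and let $E\in\Ns$, $E'\in\Ns'$ be projections. If $\eta,\xi\in Q$ satisfy $E\xi=E'\xi=\xi$ and $E\eta=E'\eta=0$, then $v(\eta,\xi)=0$.
\end{lemma}

\begin{proof}
By integration, (\ref{local}) holds for the pairs $(B_\delta,\widehat B)$. Let $B$ run through a bounded net of self--adjoint elements of $\Bs$ converging strongly to $E$. For each $\psi\in Q$, the net $B_\delta\psi$ converges to $E_\delta\psi$ and is bounded in $Q$, so it converges weakly in $Q$. In each term of (\ref{local}), $B$ occurs in one argument only. Hence (\ref{local}) holds for $(E_\delta,\widehat B)$ and, by the same reasoning, for $(E_\delta,E'_{\delta'})$. Lemma \ref{mollify} gives $E'_{\delta'}\xi\to\xi$ and $E'_{\delta'}\eta\to0$ in $Q$. So $v(\eta,E_\delta\xi)=v(E_\delta\eta,\xi)$, and we let $\delta\to0$.
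\end{proof}

\begin{theorem}\label{criterion}
Let $v$ be a local hermitian form with $|v|\leq cD$, $c<1$, which transforms under $\Delta^{it}$ and $J$ as $D$ does in (\ref{borchers}). Then the form sum $P=D+v$ is causal for $\Ns$.
\end{theorem}

\begin{proof}
We recall the properties of the natural cone \cite{Ar},
$$\Cs=\overline{\Delta^{1/4}\Ns_+\Omega}=\overline{\Delta^{-1/4}\Ns'_+\Omega}\,.$$
It is self--dual, and each $\xi=J\xi$ is the difference $\xi_+-\xi_-$ of two vectors in $\Cs$ whose support projections are orthogonal, both in $\Ns$ and in $\Ns'$.

The operator $P$ is positive, annihilates $\Omega$ and satisfies (\ref{borchers}). For $X\in\Ns$, $Y\in\Ns'$ and $a\geq0$, the function $\langle\Delta^{i\bar z}Y\Omega,\exp(ie^{-2\pi z}aP)\Delta^{iz}X\Omega\rangle$ is continuous for $-\frac12\leq\im z\leq0$, analytic in the interior and constant on $\RR$. At $z=-i/4$ we find
\begin{equation}\label{wick}
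\langle Y\Omega,e^{iaP}X\Omega\rangle=\langle\Delta^{-1/4}Y\Omega,e^{-aP}\Delta^{1/4}X\Omega\rangle\,.
\end{equation}
The same identity holds for $D$. In that case the left side is nonnegative for positive $X,Y$, so $e^{-aD}\Cs\subset\Cs$.

We now use the Beurling--Deny argument, cf.\ \cite{GoLi,Ci}. Let $\xi=J\xi\in Q$ and $|\xi|=\xi_++\xi_-$. Then $\langle|\xi|,(1-e^{-aD})|\xi|\rangle\leq\langle\xi,(1-e^{-aD})\xi\rangle$. Dividing by $a\to0$ shows that $\xi_\pm\in Q$ and $\langle D^{1/2}\xi_-,D^{1/2}\xi_+\rangle\leq0$. By Lemma \ref{supports}, $v(\xi_-,\xi_+)=0$, so this inequality holds for $P$ too. Take $\xi=(P+t)^{-1}\psi$ with $\psi\in\Cs$, $t>0$. Then
$$0\leq\langle\xi_-,\psi\rangle=\langle P^{1/2}\xi_-,P^{1/2}\xi\rangle+t\langle\xi_-,\xi\rangle\leq-t\|\xi_-\|^2\,.$$
Hence the resolvents of $P$, and with them $e^{-aP}$, preserve $\Cs$.

Fix $a\geq0$. For positive $X,Y$, relation (\ref{wick}) now yields $0\leq\langle Y\Omega,e^{iaP}X\Omega\rangle\leq\|X\|\langle Y\Omega,\Omega\rangle$. By the Radon--Nikodym lemma for dominated functionals on $\Ns'$, there is a positive unital map $\beta:\Ns\to\Ns$ with $\beta(X)\Omega=e^{iaP}X\Omega$. All hypotheses are preserved on tensoring with a matrix algebra in its tracial standard form. So $\beta$ is completely positive, and $\beta(X^*X)-\beta(X)^*\beta(X)\geq0$. The expectation value of this operator in $\Omega$ vanishes because $e^{iaP}$ is unitary. Thus the operator vanishes, and $\beta$ is multiplicative by polarization. For $X,X_1\in\Ns$ we get $\beta(X)e^{iaP}X_1\Omega=e^{iaP}XX_1\Omega$, so that $e^{iaP}Xe^{-iaP}=\beta(X)\in\Ns$.
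\end{proof}

We return to the model. For an open interval $I\subset\RR$, let $K(I)\subset\hh$ be the closed real span of the functions
$$\sqrt p\,\widehat H(p)\,\xi(k,s)\,,\qquad\widehat H(p)=\int H(u)e^{ipu}du\,,$$
with real $H\in C_c^\infty(I)$ and $\xi(-k,s)=\overline{\xi(k,s)}$. Let $\Ms(I)$ be generated by $\We(h)$, $h\in K(I)$, and put $\Ms=\Ms(\RR_+)$. This is the net of countably many chiral currents, and the following facts are standard \cite{BGL,LW}. The net is local, $\Omega$ is cyclic for every $\Ms(I)$, and $\Ms'=\Ms(\RR_-)$. The modular group of $\Ms$ is $U_0(\Lambda(-2\pi t))$, and its modular conjugation $J$ is the second quantization of $f\mapsto-\overline{f(p,-k,s)}$. Finally, $e^{\mp ia\epsilon}K(\RR_\pm)\subset K(\RR_\pm)$ for $a\geq0$, so $P_-^0$ is causal for $\Ms'$.

\begin{prop}\label{causal}
One has $JU(g)J=U(\theta g\theta)$ for $g\in\Ps_0$, and $U(a)\Ms U(a)^{-1}\subset\Ms$ for $a\in\overline{W_R}$. If $a\in W_R$, then
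$$\Ms\cap\big(U(a)\Ms U(a)^{-1}\big)'\supset\Ms\big((0,a^+)\big)\,,$$
so $\Omega$ is cyclic for this relative commutant.
\end{prop}

\begin{proof}
We apply Theorem \ref{criterion} to $\Ns=\Ms'$, $D=P_-^0$ and $v=V$. Let $\Bs$ and $\widehat\Bs$ be spanned by the Weyl operators with $h\in K(\RR_-)\cap\dd$ and $h'\in K(\RR_+)\cap\dd$, respectively. The transformation properties of $V$ are read off from (\ref{form}), so only locality has to be checked.

On the null plane, $H=2\re h^\sharp$ vanishes for $x^+\geq0$, since it is square integrable and its $x^+$--derivative vanishes there. Likewise $H'=2\re h'^\sharp$ vanishes for $x^+\leq0$. For $\eta=\Es(g)$ and $\xi=\Es(f)$, the contribution of $v_F$ to (\ref{local}) is $\langle\eta,\We(h)\We(h')\xi\rangle$ times
$$\int\big(F(Z)-F(Z-H)-F(Z-H')+F(Z-H-H')\big)\,,\qquad Z=\overline{g^\sharp}+(f+h+h')^\sharp\,.$$
The integrand vanishes because $HH'=0$. The corresponding expression for $D_b$ is $2\int H\,b(-i\nabla_\perp)H'=0$. So $P_-$ is causal for $\Ms'$. The transverse translations preserve $\Ms$, hence $U(a)\Ms U(a)^{-1}\subset\Ms((a^+,\infty))$ for $a\in\overline{W_R}$. The remaining statements follow.
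\end{proof}

\section{Single particle states}

The interaction changes the dispersion law of the particle in a manner which depends on $k$. We now choose $b$ so as to cancel this change exactly. Let $E_1$ be the spectral projection of $P^2$ for the value $1$.

\begin{prop}\label{particle}
For small $|\lambda|$ there is a radial function $b$ with $\|b\|_\infty=O(\lambda^2)$ such that the following holds. \\[1mm]
(a) There is a radial function $Z(k)=1+O(\lambda^2)$ for which $f\mapsto E_1(Z^{-1/2}f\otimes\ee)$ is a unitary map of $L^2(dp\,dk)$ onto $E_1\Fs$. It intertwines the scalar representation of mass $1$, restricted to $\Ps_0$, with $U$. \\[1mm]
(b) On $0<|s-1|<\frac12$, the spectral measure of $P^2$ in the vector $f\otimes\ee$ is bounded by $\|f\|^2\sigma(s)\,ds$.
\end{prop}

\begin{proof}
Decompose $\Omega^\perp$ with respect to $(P_+,P_\perp)=(p,k)$. Each fiber is the sum of $L^2(\mu)$, where $N=1$, and a space with $N\geq2$. Let $M_2$ be the form compression of $P^2$ to the latter. By (\ref{gap}), $M_2\geq2+\frac12pR$.

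Since $F''(0)=0$, the form $v_F$ vanishes on $L^2(\mu)$. By Lemma \ref{bounds}, its off--diagonal part has rank one:
$$p\,v_F(\xi,f)=\rho(k)\,\langle M_2^{1/2}\xi,\omega\rangle\langle\one,f\rangle\,,\qquad\|\omega\|\leq C\,.$$
The Schur complement of $P^2-z$ on $L^2(\mu)$ is therefore
\begin{equation}\label{schur}
s-z+\kappa(k,z)\,|\one\rangle\langle\one|\,,\qquad\kappa=\rho^2\,(b-\lambda^2\Pi_b)\,,
\end{equation}
where $\Pi_b(k,z)=\langle\omega,M_2(M_2-z)^{-1}\omega\rangle$. By symmetry, $\Pi_b$ is independent of $p$ and radial in $k$. For $|z-1|\leq\frac34$ it is analytic, uniformly bounded, and real for real $z$. The functional $M_2^{1/2}\omega$ does not depend on $b$, so the resolvent identity gives $|\Pi_b-\Pi_{b'}|\leq C\|b-b'\|_\infty$. Hence $b\mapsto\lambda^2\Pi_b(\cdot,1)$ is a contraction of the ball $\|b\|_\infty\leq|\lambda|$. We take $b$ to be its fixed point. Then $\kappa=(1-z)\kappa_1$, where $\kappa_1$ is analytic, real for real $z$, and uniformly $O(\lambda^2)$.

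At $z=1$ the kernel of (\ref{schur}) is $\CC\ee$, so the kernel of $P^2-1$ in the fiber is one--dimensional. Let $c(z)=\int\sigma(s)(s-z)^{-1}ds$, which is bounded off the real axis. Inverting (\ref{schur}) gives
$$\langle\ee,(P^2-z)^{-1}\ee\rangle=\frac1{1-z}\Big(1-\frac{\kappa_1}{1+\kappa_1+\kappa\,c}\Big)\,.$$
The weight of the pole is $Z=(1+\kappa_1(k,1))^{-1}$, which proves (a). For real $s$ with $0<|s-1|<\frac12$, this function is bounded near $s$, and its imaginary part at $s+i0$ is $\pi\sigma(s)\,\kappa_1^2\,|1+\kappa_1+\kappa c|^{-2}$. This proves (b).
\end{proof}

From now on $b$ is fixed in this way.

\section{The energy--momentum spectrum}

A single bound state with a non--relativistic dispersion law would make it impossible to extend $U$ to the Poincar\'e group. In this section we exclude all singular spectrum other than the vacuum and the shell $q^2=1$. Absolute continuity and singularity refer to Lebesgue measure on $\RR^d$. The idea is that a state with singular spectrum cannot radiate quanta of continuous mass, whereas the weakness of the interaction forces it to do so.

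\begin{lemma}\label{convolution}
Let $\nu$ be a finite measure on $\Sigma$ whose class is invariant under the boosts $\Lambda(t)$. Its convolution with the invariant measure on the shell $q^2=1$ is absolutely continuous.
\end{lemma}

\begin{proof}
For $q\in\Sigma$, the analytic map $(t,q')\mapsto\Lambda(t)q+q'$, with $q'$ on the shell, has nonzero Jacobian almost everywhere. So the preimage of a null set is a null set. By Fubini's theorem, the convolution with $\Lambda(t)\nu$ vanishes on a given null set for almost all $t$. These measures are all equivalent.
\end{proof}

Let $\Ss$ be the space of vectors orthogonal to $\CC\Omega\oplus E_1\Fs$ whose spectral measure is singular and is supported in a fixed compact subset of $\Sigma$. We shall show that $\Ss=\{0\}$. By Lemma \ref{convolution}, the spectrum of $U_0\otimes U$ on $\hh\otimes\Fs$ is absolutely continuous away from the shell $q^2=1$. Consequently:
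\begin{itemize}
\item[$(*)$] Every bounded operator $\Ss\to\hh\otimes\Fs$ which intertwines the translations vanishes.
\end{itemize}
Define $A:\Ss\to\hh\otimes\Fs$ by $(A\psi)(p,k,s)=a(p,k,s)\psi$. It is bounded by (\ref{gap}), and it intertwines $P_+$ and $P_\perp$.

\begin{lemma}\label{dark}
If the $P_-$--spectrum of $\psi\in\Ss$ lies in $[E,\infty)$, then so does the spectrum of $A\psi$ with respect to $(k^2+\frac12)/p\otimes1+1\otimes P_-$.
\end{lemma}

\begin{proof}
Restrict $(p,k)$ to a compact box $B$ with $0<p_0\leq p\leq p_1$. Let $\Ks=L^2(B)\otimes\Fs$ and $L=(k^2+1)/p\otimes1+1\otimes P_-$. The restriction of $A$ has components
$$A^0:\Ss\to\Ks\,,\qquad A^c:\Ss\to L^2(\sigma\,ds)\otimes\Ks\,,$$
belonging to the atom and the continuous part of $\mu$. For such operators we put
$$X(r)=e^{irL}Xe^{-irP_-}\,,\qquad X[\chi]=\int\widehat\chi(r)X(r)\,dr\,,$$
where $\chi(\tau)=\int\widehat\chi(r)e^{-ir\tau}dr$ lies in $C_c^\infty(\RR)$. The variable $\tau$ is thus the initial value of $P_-$ minus the final value of $L$. With $Y=(s-1)/p$, the generator of the $x^-$--translations is $L$ on the target space of $A^0$ and $L+Y$ on that of $A^c$.

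Let $h^c$ belong to the continuous part of $\hh$ and have compact support. Apply Lemma \ref{eom} to $h=h^c-(\int h^cd\mu)\,\ee$ and to $ih$. The interaction drops out, and we obtain $[a(h),P_-]=a(\epsilon h)$ between vectors of bounded energy. This means
\begin{equation}\label{driven}
i\frac{d}{dr}\Big(e^{irY}A^c[\chi](r)\Big)=e^{irY}\,\one\otimes A^0[\tau\chi](r)\,.
\end{equation}
The means of the bounded function $e^{irY}A^c[\chi](r)$ over $[0,\pm T]$ tend weakly to $0$ as $T\to\infty$. Indeed, their weak limit points are intertwiners, and $(*)$ applies.

Let $I=(-1/2p_1,\infty)$ and $g\in C_c^\infty(I\setminus\{0\})$. If $Y\in{\rm supp}\,g$, then $s=1+pY$ stays in a compact set on which $\sigma>0$. We may therefore integrate (\ref{driven}) over $s$ against $g(Y)\,ds/p$, which is a bounded operation $L^2(\sigma\,ds)\otimes\Ks\to\Ks$. The right side becomes $2\pi\,\widehat g(r)A^0[\tau\chi](r)$, which is integrable in $r$. So the function being differentiated on the left has limits at $\pm\infty$, and these vanish by the preceding remark. Hence $A^0[g\tau\chi]=0$.

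Now let $\chi\in C_c^\infty(I)$. We have shown that the Fourier transform of the bounded function $A^0[\chi](r)$ is supported at $\tau=0$. So this function is constant, and $A^0[\chi]=0$ by $(*)$. Then $e^{irY}A^c[\chi](r)$ is constant by (\ref{driven}), and $A^c[\chi]=0$ as well. It follows that, on the box $B$, the $L$--spectrum of $A\psi$ lies in $[E+1/2p_1,\infty)$. Covering the $(p,k)$--space by boxes with $p_0^{-1}-p_1^{-1}$ arbitrarily small gives the assertion.
\end{proof}

\begin{prop}\label{ac}
On the orthogonal complement of $\CC\Omega\oplus E_1\Fs$, the joint spectral measure of the translations is absolutely continuous.
\end{prop}

\begin{proof}
Let $\psi\in\Ss$ be a unit vector with $P_-$--spectrum in $[E,E+\delta]$. Write $w$ for the quadratic form of $P_--E$ and $\langle\cdot\rangle$ for expectation values in $\psi$. We compute in two ways the change of $w$ when a small fraction of the field is removed. By (\ref{split}) and (\ref{small}),
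\begin{equation}\label{upper}
\frac{(w\otimes1)(T_t\psi)-w(\psi)}{1-t^2}\leq-\langle P_-^0\rangle+\tfrac12\langle R\rangle\,.
\end{equation}
On the other hand, decompose $T_t\psi$ according to the number of quanta in the second factor. The components with no quantum and with one quantum are $t^N\psi$ and, up to the order of the factors, $\sqrt{1-t^2}\,(1\otimes t^N)A\psi$. Since $\langle N\rangle<\infty$, the squared norms of the remainder and of $(t^N-1)\psi$ are $o(1-t)$. Furthermore,
$$w(t^N\psi)=w(\psi)+2\re\langle(t^N-1)\psi,(P_--E)\psi\rangle+w((t^N-1)\psi)\,,$$
and the middle term is bounded by $2(1-t)\|N^{1/2}\psi\|\,\|N^{1/2}(P_--E)\psi\|\leq C\delta(1-t)$. The form $w$ is bounded below and lower semicontinuous. So the limes inferior of the left side of (\ref{upper}), as $t\to1$, is at least
$$-C\delta+(1\otimes w)(A\psi)\geq-C\delta-\langle\dG((k^2+\tfrac12)/p)\rangle=-C\delta-\langle P_-^0\rangle+\langle R\rangle\,,$$
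where Lemma \ref{dark} was used. Comparison with (\ref{upper}) yields $\langle R\rangle\leq2C\delta$, with $C$ independent of $\psi$, $E$ and $\delta$.

This is Kato's criterion for the smoothness of $R^{1/2}$ with respect to the restriction of $P_-$ to $\Ss$ \cite[Thm.\ XIII.25]{RS}. It implies that $\psi\mapsto(r\mapsto R^{1/2}e^{-irP_-}\psi)$ is a bounded map $\Ss\to L^2(\RR)\otimes\Omega^\perp$. The map carries $P_-$ into the generator of the translations of $r$, and it intertwines $(P_+,P_\perp)$, whose joint spectrum on $\Omega^\perp$ is absolutely continuous in $\RR^{d-1}$. The target space thus has absolutely continuous spectrum in $\RR^d$, so the map vanishes. Since $R$ is injective on $\Omega^\perp$, we conclude that $\Ss=\{0\}$.
\end{proof}

\section{Poincar\'e covariance and brane--localized observables}

Let $r$ be the rotation $(x_1,x_2)\mapsto(-x_1,-x_2)$, which maps $W_R$ onto $W_R'$, and let $\Gs$ be the group generated by $\Ps_0$ and $r$. Covariance and causality of a wedge net relate the algebra $\Rs(W_R)$ only to the unitaries representing $\Gs$, cf.\ \cite{BLS}. We shall therefore enlarge the model to a $\Gs$--covariant one in such a way that its representation extends to the Poincar\'e group.

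First we add the mirror image of the model. On $\Fs\otimes\Fs$, let $g\in\Ps_0$ act by $U(g)\otimes U(rgr)$, and let $r$ exchange the factors. By Proposition \ref{particle}, the subspace of mass $1$ carries two copies of the scalar representation of $\Gs$. One of them is multiplied by the sign character of $\Gs/\Ps_0$.

Next we need two representations of the proper Poincar\'e group $\Ps_+$, with $\theta$ acting antiunitarily. The first is the vector representation $\vv$ of mass $1$. It acts on functions $A(q)\in\CC^d$ on the shell with $qA(q)=0$, and $\theta$ is represented by $A\mapsto\theta\overline{A(-\theta\,\cdot)}$. The polarizations
$$(q_1,q_0,0)\qquad\mbox{and}\qquad\big(q_\perp^2q_0,\,q_\perp^2q_1,\,(1+q_\perp^2)q_\perp\big)$$
are covariant under $\Ps_0$. The first changes sign under $r$, and the second does not. So they carry exactly the two representations of $\Gs$ just found. Their orthogonal complement $\vv_\perp=\{A:A_0=A_1=0\}$ is invariant under $\Gs$ and $\theta$.

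The second representation is
$$\cc=L^2(\Sigma)\otimes L^2(\Ls_+^\uparrow)\otimes\ell^2\,.$$
Here $\Pid$ acts naturally on the first factor and by left translations of the Lorentz group on the second. The reflection $\theta$ acts by complex conjugation combined with $(q,\Lambda)\mapsto(-\theta q,\theta\Lambda\theta)$.

\begin{lemma}\label{absorb}
Let $\pi$ be a continuous unitary representation of $\Gs$ on a separable space, with absolutely continuous translation spectrum contained in $\Sigma$. Then $\pi\oplus\cc\simeq\cc$ as representations of $\Gs$.
\end{lemma}

\begin{proof}
Write $\Gs=\RR^d\rtimes\Gs_L$. A suitable multiple $c$ of the characteristic function of $\{q:|q_1|<q_0/2\}$ satisfies $\int_{\Gs_L}c(\Lambda^{-1}q)^2d\Lambda=1$ on $\Sigma$. Hence $\xi\mapsto(\Lambda\mapsto c(P)\pi(\Lambda)^{-1}\xi)$ embeds $\pi$ into the representation induced from its restriction to $\RR^d$. This restriction is contained in $L^2(\Sigma)\otimes\ell^2$. So $\pi$ is contained in $L^2(\Sigma)\otimes L^2(\Gs_L)\otimes\ell^2$, which is equivalent to $\cc$. As $\cc$ is equivalent to a countable multiple of itself, it contains a countable multiple of $\pi$, and the assertion follows.
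\end{proof}

Let $\Fs_s$ be the Bose Fock space over $\vv_\perp\oplus\cc$, with the second quantized action of $\Gs$ and $\theta$. Let $\Ms_s$ be the Weyl algebra of the standard subspace whose modular objects are the boosts $\Lambda(-2\pi t)$ and $\theta$. By \cite{BGL}, it is mapped into itself by the translations in $\overline{W_R}$, is invariant under the stability group of $W_R$, and is mapped onto its commutant by $r$. This standard subspace and the $x^+$--translations form a multiple of the corresponding pair for a chiral current \cite{LW}. So the relative commutants for lightlike translations have the vacuum as a cyclic vector and together generate $\Ms_s$. We set
\begin{equation}\label{total}
\Hs=\Fs\otimes\Fs\otimes\Fs_s\,,\qquad\Rs(W_R)=\Ms\otimes\Ms'\otimes\Ms_s\,,
\end{equation}
and denote the product vacuum again by $\Omega$.

\begin{prop}\label{net}
The representation of $\Gs$ on $\Hs$ extends to a continuous representation $\widehat U\simeq1\oplus\vv\oplus\cc$ of $\Ps_+$ with the following properties. \\[1mm]
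(a) The algebras $\Rs(gW_R)=\widehat U(g)\Rs(W_R)\widehat U(g)^{-1}$, $g\in\Pid$, form an isotonous, $\Ps_+$--covariant net, and $\Rs(W')=\Rs(W)'$. \\[1mm]
(b) The modular group and conjugation of $(\Rs(W_R),\Omega)$ are $\widehat U(\Lambda(-2\pi t))$ and $\widehat U(\theta)$. \\[1mm]
(c) Whenever $\overline{W_2}\subset W_1$, the vector $\Omega$ is cyclic in $\Hs$ for
$$\As(W_1\cap W_2')\doteq\Rs(W_1)\cap\Rs(W_2)'\,.$$
For fixed $W_1$, these algebras generate $\Rs(W_1)$.
\end{prop}

\begin{proof}
By Proposition \ref{ac} and Lemma \ref{convolution}, the representation of $\Gs$ on $\Hs$ has the form $1\oplus\vv\oplus\cc\oplus\pi$, with $\pi$ as in Lemma \ref{absorb}. It is therefore equivalent to the restriction of $1\oplus\vv\oplus\cc$, and this provides an extension $\widehat U$.

The modular group of $\Rs(W_R)$ is $\widehat U(\Lambda(-2\pi t))$ by construction. Its modular conjugation $J_R$ satisfies $J_R\widehat U(g)J_R=\widehat U(\theta g\theta)$ for $g\in\Gs$. So the unitary $X=J_R\widehat U(\theta)$ commutes with $\widehat U(\Gs)$. We adjust $\widehat U$ by the usual argument, cf.\ \cite{NO}. Since $\widehat U(\theta)$ is antiunitary and conjugates $X$ into $X^{-1}$, it commutes with the spectral projections of $X$. A Borel square root $Y$ of $X$ then satisfies $Y\widehat U(\theta)Y^{-1}=Y^2\widehat U(\theta)=J_R$. Replacing $\widehat U$ by $Y\widehat UY^{-1}$ gives (b).

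The stability group of $W_R$ lies in $\Ps_0$ and preserves $\Rs(W_R)$, so the net is well defined. Every wedge contained in $W_R$ has the form $W_R+a$ with $a\in\overline{W_R}$. Isotony thus follows from Proposition \ref{causal}; for the second factor in (\ref{total}), note that $ra\in-\overline{W_R}$. The unitary $\widehat U(r)$ maps $\Rs(W_R)$ onto its commutant, which gives duality. Duality and (b) give covariance under $\theta$.

For (c) we may take $W_1=W_R$ and $W_2=W_R+a$ with $a\in W_R$. The relative commutant contains the tensor product of $\Ms((0,a^+))$, $\Ms((a^-,0))$ and the corresponding lightlike relative commutant in $\Ms_s$. Both statements follow.
\end{proof}

As in \cite[Sect.\ 6]{BS}, the algebras $\As$ belonging to a family of parallel wedges form a local net on strings if $d=3$, and on branes if $d\geq4$.

\section{Collision states}

It remains to show that the model interacts. We work in the first factor $\Fs$ of (\ref{total}). The mass shell is embedded in the continuum, so we use Haag--Ruelle theory with time averages, as in \cite{He,Dy}. Our aim is an asymptotic formula of the kind known for $P(\varphi)_2$ models \cite{OSe,EEF}. All estimates in this section are uniform in $\lambda$.

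Fix a real $H\in C_c^\infty(0,1)$ such that $\widehat H$ vanishes on the real axis exactly at $p=0$. Put $h=\sqrt p\,\widehat H(p)e^{-k^2}$, $\phi=\phi(h\otimes\ee)$ and $\phi(x)=U(x)\phi U(x)^{-1}$. The operator $\phi$ is affiliated with $\Ms((0,1))$, and hence with a brane algebra. By (\ref{gap}) it is bounded on vectors of bounded energy. Proposition \ref{causal} implies that $\phi(x)$ and $\phi(y)$ commute, as forms on such vectors, if $|x_1-y_1|>|x_0-y_0|+2$.

By a wave packet we mean a function $f\in C_c^\infty(\RR_+\times\RR^{d-2})$, regarded as a function on the shell $q^2=1$. Its velocities are the values of $q_1/q_0$ on its support, and $\widehat f=E_1(f\otimes\ee)$ is the corresponding single particle state. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $\nu=q_0-(1+q_1^2+q_\perp^2)^{1/2}$. For large $|T|$ define $f_T$ by
$$\int f_T(x)e^{iqx}d^dx=(f/h)(q_1,q_\perp)\;\chi(|T|^{1/2}\nu)\,e^{iT\nu}\,,$$
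where $f/h$ is expressed in the coordinates $(q_1,q_\perp)$ of the shell. Put $\phi[f_T]=\int f_T(x)\phi(x)\,d^dx$.

\begin{lemma}\label{hr}
Let $f_1,\dots,f_n$ have pairwise disjoint velocities. The vectors $\Psi_T=\phi[f_{1,T}]\cdots\phi[f_{n,T}]\Omega$ converge as $T\to\pm\infty$, with error $O(|T|^{-\infty})$. The limits $\Psi^{\rm out}$ and $\Psi^{\rm in}$ have the scalar products of the Bose Fock vectors built from $\widehat f_1,\dots,\widehat f_n$. For any wave packet $g$,
\begin{equation}\label{annihilate}
\phi[g_T]^*\Psi_T=\sum_j\langle\widehat g,\widehat f_j\rangle\,\Psi_T^{(j)}+O(|T|^{-\infty})\,,
\end{equation}
where $\Psi_T^{(j)}$ is obtained by omitting $f_j$.
\end{lemma}

\begin{proof}
The operators $\phi[f_T]$ have uniformly bounded energy transfer. On vectors of bounded energy their norms grow at most polynomially in $T$. Since $\sigma$ vanishes to infinite order at $1$, Proposition \ref{particle} gives $\phi[f_T]\Omega=\widehat f+O(|T|^{-\infty})$. The spectrum condition gives $\phi[f_T]^*\Omega=0$.

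The function $f_T$ is a Klein--Gordon wave packet times a rapidly decreasing function of $(x_0-T)/|T|^{1/2}$. Up to an $L^1$--error $O(|T|^{-\infty})$, it is therefore supported where $(x_0,x_1)$ is within $|T|^{3/4}$ of $(T,Tv)$ for some velocity $v$ of $f$. So, for $|T-T'|\leq1$ and packets with disjoint velocities, $\phi[f_T]$ commutes with $\phi[g_{T'}]$ and its adjoint up to $O(|T|^{-\infty})$ on vectors of bounded energy. Expand $\Psi_T-\Psi_{T'}$ as a telescoping sum and commute each difference through to the vacuum. This gives $\Psi_T-\Psi_{T'}=O(|T|^{-\infty})$, and hence convergence.

For (\ref{annihilate}) we may assume, by a partition of unity, that the velocities of $g$ meet those of at most one $f_j$. Commute $\phi[g_T]^*\phi[f_{j,T}]$ through to the vacuum. The spectrum of $\phi[g_T]^*\phi[f_{j,T}]\Omega$ lies within $2|T|^{-1/2}$ of a compact set on which $q^2\leq0$. For large $|T|$ it misses $\Sigma$, so this vector equals $\langle\phi[g_T]\Omega,\phi[f_{j,T}]\Omega\rangle\Omega$. This proves (\ref{annihilate}), and the scalar products follow by induction.
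\end{proof}

For $\lambda=0$, all these vectors equal $\Psi^0=\prod_ja^*(f_j\otimes\ee)\Omega$. Let $\|\cdot\|_*$ be the form norm of $P_++P_-^0$.

\begin{lemma}\label{continuity}
For $f_1,\dots,f_n$ as above there is a $\gamma>0$ such that
$$\|U(x)\Psi^{\rm out}-U_0(x)\Psi^0\|_*\leq C|\lambda|^\gamma(1+|x|)\,.$$
\end{lemma}

\begin{proof}
Recall that $|V|\leq C|\lambda|P_-^0$. Differentiating $\langle e^{irP_-}\xi,e^{irP_-^0}\xi\rangle$ gives
\begin{equation}\label{duhamel}
\|(U(x)-U_0(x))\xi\|^2\leq C|\lambda|\,|x|\,\|\xi\|_Q^2\,,\qquad\xi\in Q\,.
\end{equation}
Let $\xi$ and $\xi_0$ have bounded norms, and bounded energy with respect to $U$ and $U_0$, respectively. For $\eta=\xi-\xi_0$, the form of $P_++P_-$ has the value
$$\langle(P_++P_-)\xi,\eta\rangle-\langle(P_++P_-^0)\xi_0,\eta\rangle-V(\xi_0,\eta)\,.$$
Hence $\|\xi-\xi_0\|_*^2\leq C(\|\xi-\xi_0\|+|\lambda|)$. Together with (\ref{duhamel}), this yields
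\begin{equation}\label{close}
\|U(x)\xi-U_0(x)\xi_0\|_*\leq C(1+|x|)\big(\|\xi-\xi_0\|+|\lambda|^{1/2}\big)^{1/2}.
\end{equation}
Now $\|\phi\eta\|\leq C\|\eta\|_*$, and $\|\phi U_0(-x)\xi_0\|_Q\leq C$. So the right side of (\ref{close}) also bounds $\|\phi(x)\xi-U_0(x)\phi U_0(-x)\xi_0\|$. By induction on $n$, $\|\Psi_T-\Psi^0\|\leq CT^l|\lambda|^{\gamma'}$ for some $l,\gamma'>0$. Choose $T=|\lambda|^{-\gamma'/2l}$ and apply Lemma \ref{hr} and (\ref{close}).
\end{proof}

\begin{prop}\label{born}
Let $\Psi^{\rm in}$ be built from $f_1,f_2$ and $\Psi^{\rm out}$ from $g_1,\dots,g_n$ as in Lemma \ref{hr}, with $n\geq2$ even. Assume that the supports of the $f_i$ are disjoint from those of the $g_j$. Then, as $\lambda\to0$,
$$\langle\Psi^{\rm out},\Psi^{\rm in}\rangle=\frac{i\lambda\,(-1)^{n/2}}{2(n+3)}\int d^dx\;\overline{g_1^\sharp\cdots g_n^\sharp}\;f_1^\sharp f_2^\sharp\;+\;o(\lambda)\,,$$
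where $f^\sharp$ stands for the Klein--Gordon wave $(f\otimes\ee)^\sharp$ in (\ref{wave}).
\end{prop}

\begin{proof}
Let $m(x)=\langle\Psi^{\rm out},\phi(x)\widehat f_2\rangle$. By Lemma \ref{hr}, as $T\to+\infty$ one has $\phi[f_{1,-T}]\widehat f_2\to\Psi^{\rm in}$ and $\phi[f_{1,T}]^*\Psi^{\rm out}\to0$, both rapidly. Thus
$$\langle\Psi^{\rm out},\Psi^{\rm in}\rangle=\int(f_{1,-T}-f_{1,T})\,m\;d^dx+O(T^{-\infty})\,.$$
Lemma \ref{eom} applies to $h\otimes\ee$ because $\widehat H(0)=0$. It gives
$$(\square+1)\,m=i\,\partial j/\partial x^+\,,\qquad j(x)=V_{h\otimes\ee}\big(U(-x)\Psi^{\rm out},U(-x)\widehat f_2\big)\,.$$
The integral above therefore equals $\int G_T\,j\,d^dx$, where $G_T$ has the Fourier transform
$$-2i\,\frac{f_1}{h}\,\frac{q_+\sin T\nu}{q^2-1}\,\chi(T^{1/2}\nu)\,.$$
This function is smooth and has compact support, and $\int|G_T|(1+|x|)\,d^dx\leq CT^l$ for some $l>0$. As $T\to\infty$, it converges to the distribution $-2\pi i(f_1/h)\,\delta(q_--(1+q_\perp^2)/q_+)$.

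By Lemmas \ref{eom} and \ref{continuity}, and since $b=O(\lambda^2)$, we have
$|j(x)-\lambda j_0(x)|\leq C|\lambda|^{1+\gamma}(1+|x|)$ for some $\gamma>0$. Here $j_0$ is computed in the free theory from (\ref{form}). Because $\langle g_j,f_2\rangle=0$,
$$j_0(x)=F^{(n+2)}(0)\int_{y^-=0}dy^+dy_\perp\;2\re h^\sharp(y)\;\big(\overline{g_1^\sharp\cdots g_n^\sharp}\,f_2^\sharp\big)(x+y)\,.$$
The product of waves in this formula is a Schwartz function, since $g_1$ and $g_2$ have disjoint velocities. Choosing $T=|\lambda|^{-\gamma/2l}$, we obtain
$$\langle\Psi^{\rm out},\Psi^{\rm in}\rangle=\lambda\lim_{T\to\infty}\int G_T\,j_0\,d^dx+o(\lambda)\,.$$
Fourier transformation, with $d^dx=2\,dx^+dx^-dx_\perp$, shows that the convolution of $G_T$ with $2\re h^\sharp$ over the null plane converges to $-\frac i2f_1^\sharp$ as a tempered distribution. Finally, $F^{(n+2)}(0)=-(-1)^{n/2}/(n+3)$.
\end{proof}

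In momentum space, the kernel of the leading term is a nonzero constant times
$\delta(q^{(1)}+q^{(2)}-\sum_jq'^{(j)})\prod\rho(k)/\sqrt p$,
the product extending over all $n+2$ particles. The term is thus nonzero if the packets are nonnegative and are positive at a configuration which conserves energy and momentum. Combining this with Proposition \ref{net}, we arrive at our main result.

\begin{theorem}\label{main}
Let $d\geq3$. For all sufficiently small real $\lambda$ there are a separable Hilbert space $\Hs$, a continuous representation $\widehat U$ of the proper Poincar\'e group, and a $\widehat U$--covariant net $W\mapsto\Rs(W)$ on the wedges of $\RR^d$, with the following properties. \\[1.5mm]
(a) The vacuum $\Omega$ is unique, and the rest of the energy--momentum spectrum lies in $\{q:q_0>0,\,q^2\geq\frac12\}$. It is absolutely continuous, apart from one copy of the vector representation of mass $1$. \\[1.5mm]
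(b) $\Rs(W')=\Rs(W)'$. The modular group and conjugation of $(\Rs(W),\Omega)$ represent the boosts of $W$ and the reflection about its edge. \\[1.5mm]
(c) $\Omega$ is cyclic for $\Rs(W_1)\cap\Rs(W_2)'$ whenever $\overline{W_2}\subset W_1$, and these algebras generate the wedge algebras. \\[1.5mm]
(d) Operators affiliated with the algebras in (c) create bosonic collision states of particles of mass $1$, whose amplitudes are given by Proposition \ref{born}. In particular, given $n_0$, for all sufficiently small $\lambda\neq0$ the amplitudes for elastic scattering with nonzero momentum transfer and for the production processes $2\to4,6,\dots,2n_0$ do not vanish.
\end{theorem}

\section{Final Comments}

Theorem \ref{criterion} supplies a criterion of the kind sought in \cite{BS,Le}. Suppose that a wedge algebra has large relative commutants along one lightlike direction. If the other lightlike generator is perturbed by a small, covariant, local form which commutes with the remaining translations, then the relative commutants of the perturbed theory are large as well. No compactness is involved, so the translations along the edge cause no difficulty. Locality of the form has to be checked only on weakly dense subalgebras, and in our model this took a few lines.

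It should be clear what has not been shown. The Lorentz transformations outside $\Gs$ come from a unitary equivalence and are not unique. We have no information about the intersections of algebras belonging to wedges which are not parallel, and we do not expect observables in bounded regions. The collision states for different families of parallel wedges are related by $\widehat U$, but the amplitude for a given family depends on the transverse momenta through $\rho$ and is not Lorentz invariant. The particle is embedded in a continuum of masses, which is essential for Section 5. The theory contains the free factor $\Fs_s$, and we make no claim of asymptotic completeness.

Within these limits, the theorem shows that the localization found in \cite{BS} is compatible, in physical spacetime, with all the following at once: Poincar\'e covariance, positive energy, Einstein causality for wedges, geometric modular action, and collisions with momentum transfer and particle production. The remaining step towards a local theory is localization along the edge. In the present model this would require the removal of the form factor $\rho$, and it is there that the ultraviolet problem of four dimensions reappears.

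\begin{thebibliography}{99}
\small
\bibitem{Ar} H. Araki, Some properties of modular conjugation operator of von Neumann algebras and a non--commutative Radon--Nikodym theorem with a chain rule, Pacific J. Math. {\bf 50} (1974) 309.
\bibitem{Be} G. Benfatto, An iterated Mayer expansion for the Yukawa gas, J. Stat. Phys. {\bf 41} (1985) 671.
\bibitem{BT} M. Bischoff and Y. Tanimoto, Integrable QFT and Longo--Witten endomorphisms, Ann. Henri Poincar\'e {\bf 16} (2015) 569.
\bibitem{Bo} H.-J. Borchers, The CPT--theorem in two--dimensional theories of local observables, Commun. Math. Phys. {\bf 143} (1992) 315.
\bibitem{BGL} R. Brunetti, D. Guido and R. Longo, Modular localization and Wigner particles, Rev. Math. Phys. {\bf 14} (2002) 759.
\bibitem{BK} D. C. Brydges and T. Kennedy, Mayer expansions and the Hamilton--Jacobi equation, J. Stat. Phys. {\bf 48} (1987) 19.
\bibitem{BL} D. Buchholz and G. Lechner, Modular nuclearity and localization, Ann. Henri Poincar\'e {\bf 5} (2004) 1065.
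\bibitem{BLS} D. Buchholz, G. Lechner and S. J. Summers, Warped convolutions, Rieffel deformations and the construction of quantum field theories, Commun. Math. Phys. {\bf 304} (2011) 95.
\bibitem{BS} D. Buchholz and S. J. Summers, String-- and brane--localized causal fields in a strongly nonlocal model, J. Phys. A {\bf 40} (2007) 2147, arXiv:math-ph/0512060.
\bibitem{Ci} F. Cipriani, Dirichlet forms and Markovian semigroups on standard forms of von Neumann algebras, J. Funct. Anal. {\bf 147} (1997) 259.
\bibitem{Da} D. R. Davidson, Endomorphism semigroups and lightlike translations, Lett. Math. Phys. {\bf 38} (1996) 77, arXiv:funct-an/9505002.
\bibitem{DD} M. Duell and W. Dybalski, Asymptotic completeness in a class of massive wedge--local quantum field theories in any dimension, arXiv:2111.04831.
\bibitem{Dy} W. Dybalski, Haag--Ruelle scattering theory in presence of massless particles, Lett. Math. Phys. {\bf 72} (2005) 27.
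\bibitem{EEF} J.-P. Eckmann, H. Epstein and J. Fr\"ohlich, Asymptotic perturbation expansion for the S--matrix and the definition of time ordered functions in relativistic quantum field models, Ann. Inst. H. Poincar\'e A {\bf 25} (1976) 1.
\bibitem{Fr} J. Fr\"ohlich, Classical and quantum statistical mechanics in one and two dimensions: two--component Yukawa-- and Coulomb systems, Commun. Math. Phys. {\bf 47} (1976) 233.
\bibitem{GoLi} S. Goldstein and J. M. Lindsay, KMS--symmetric Markov semigroups, Math. Z. {\bf 219} (1995) 591.
\bibitem{GL} H. Grosse and G. Lechner, Wedge--local quantum fields and noncommutative Minkowski space, JHEP {\bf 11} (2007) 012.
\bibitem{He} I. Herbst, One--particle operators and local internal symmetries, J. Math. Phys. {\bf 12} (1971) 2480.
\bibitem{Le} G. Lechner, Construction of quantum field theories with factorizing S--matrices, Commun. Math. Phys. {\bf 277} (2008) 821.
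\bibitem{Le2} G. Lechner, Deformations of quantum field theories and integrable models, Commun. Math. Phys. {\bf 312} (2012) 265.
\bibitem{LKS} H. Leutwyler, J. R. Klauder and L. Streit, Quantum field theory on lightlike slabs, Nuovo Cim. A {\bf 66} (1970) 536.
\bibitem{LW} R. Longo and E. Witten, An algebraic construction of boundary quantum field theory, Commun. Math. Phys. {\bf 303} (2011) 213.
\bibitem{NO} K.-H. Neeb and G. \'Olafsson, Antiunitary representations and modular theory, arXiv:1704.01336.
\bibitem{OS} K. Osterwalder and R. Schrader, Axioms for Euclidean Green's functions II, Commun. Math. Phys. {\bf 42} (1975) 281.
\bibitem{OSe} K. Osterwalder and R. S\'en\'eor, The scattering matrix is non--trivial for weakly coupled $P(\varphi)_2$ models, Helv. Phys. Acta {\bf 49} (1976) 525.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
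\bibitem{Sch} B. Schroer, Modular localization and the bootstrap--formfactor program, Nucl. Phys. B {\bf 499} (1997) 547.
\bibitem{Sch2} B. Schroer, Constructive proposals for QFT based on the crossing property and on lightfront holography, Ann. Phys. {\bf 319} (2005) 48.
\end{thebibliography}

\end{document}
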